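\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Perm}{\mathfrak{S}}
\newcommand{\TBT}{\mathcal{TBT}}
\newcommand{\eqB}{\equiv_{\mathrm{B}}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\FQSym}{\mathbf{FQSym}}
\newcommand{\Baxter}{\mathbf{Baxter}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}

\title{The Baxter Hopf algebra through first and last letters}
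\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Giraudo's theorem that pairs of twin binary trees
index a basis of a Hopf subalgebra of the Free quasi-symmetric functions.
We record, for each interval of letters, the first and the last of them to
appear in a permutation. These data encode the two trees, and closure under
product and coproduct follows directly from their definition. One induction
then shows that every pair of twin binary trees comes from exactly one Baxter
permutation.

\medskip
\noindent\textsc{R\'esum\'e.}
Nous red\'emontrons bri\`evement le th\'eor\`eme de Giraudo sur l'alg\`ebre
de Hopf des couples d'arbres binaires jumeaux, en retenant, pour chaque
intervalle de lettres, la premi\`ere et la derni\`ere qui apparaissent dans
une permutation.
\end{abstract}

\maketitle

\section{Introduction}

Several combinatorial Hopf algebras come from the Malvenuto--Reutenauer
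algebra $\FQSym$~\cite{MR95} by one recipe: an insertion algorithm sorts the
permutations into classes, and the fundamental basis is summed over each
class. Robinson--Schensted insertion gives an algebra of standard
tableaux~\cite{PR95}, and binary search tree insertion gives the Loday--Ronco
algebra~\cite{LR98, HNT05}. Each time, one must identify the classes and show
that the span of their sums is closed under the operations.

For the Baxter family, the algebra is due to Reading~\cite{Rea05}, who
obtained it from lattice congruences of the weak order. Law and
Reading~\cite{LR12} described it with diagonal rectangulations.
Giraudo~\cite{Gir11, Gir12} obtained it from an insertion map $\PS$ with
values in pairs of twin binary trees. His main
theorem~\cite[Theorem~6.2]{Gir11} states that the sums over the fibers of
$\PS$ span a Hopf subalgebra of $\FQSym$. His proof defines the Baxter monoid
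by relations, checks its compatibility properties, identifies its classes with
the fibers through the sylvester monoid, and applies a criterion of Hivert and
Nzeutchap. Further arguments show that every pair of trees occurs and that
every class contains exactly one Baxter permutation. The bijection between
these permutations and twin trees goes back to Dulucq and
Guibert~\cite{DG96}; it is proved through rectangulations in~\cite{FFNO11}.
Chatel and Pilaud~\cite{CP17} extended the algebra to twin Cambrian trees.

We prove all the statements of Giraudo just listed from a single description:
$\PS(\sigma)$ records which letter of each interval comes first in $\sigma$,
and which comes last. This description is visibly compatible with restriction
and concatenation, which gives the Hopf structure. It also turns a pair of
twin trees into two ways of choosing an element in each interval that never
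agree, except on singletons. That condition survives the deletion of the
largest letter. One induction therefore gives both the surjectivity of $\PS$
and the existence and uniqueness of the Baxter representative. We need no
lattice theory, sylvester monoid, rectangulation or enumeration formula, and
we assume only that $\FQSym$ is a Hopf algebra.

The ingredients have precedents. Encoding a tree by its choices on intervals
is the classical link between Cartesian trees and range
minima~\cite{Vui80, GBT84}; such choices also appear as acyclic orientations
of interval hypergraphs~\cite{BP24}. Gawrychowski and Nicholson~\cite{GN15}
showed that range minima and maxima determine a Baxter permutation. Up to
inverting permutations, this is the uniqueness half of our
Theorem~\ref{thm:baxter}. Lemma~\ref{lem:max} is the classical rule for
inserting a largest letter~\cite{CGHK78}, which underlies bijections by
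generating trees such as~\cite{BBF10}. A related description of the Baxter
classes, by left and right precedences, is in~\cite{CMR21}. Our contribution
is the short route to the whole theorem that results from combining the
encoding with the insertion rule.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:monoid} introduces
the equivalence by first and last letters and compares it with the Baxter
congruence. Section~\ref{sec:insertion} shows that its classes are the fibers
of $\PS$. The induction is in Section~\ref{sec:baxter} and the main theorem in
Section~\ref{sec:hopf}. The relations of the monoid serve only to recover
Giraudo's description of the classes; the proof of the main theorem does not
use them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and permutations}
Letters are positive integers. An \emph{interval} is a nonempty set
$[i,j] := \{i, \dots, j\}$, and $[n] := \{1, \dots, n\}$. The word $u_{|I}$ is
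obtained from $u$ by erasing the letters outside $I$. Permutations of $[n]$
are written as words and form the set $\Perm_n$. The permutation $\std(u)$
numbers the letters of $u$ from smallest to largest, equal letters being
numbered from left to right. For example, $\std(31323) = 31425$. A word is
determined by its standardization and its \emph{evaluation}, that is, the
multiset of its letters.

\subsection{Binary trees}
A binary tree is either a leaf, or a node carrying a left and a right binary
tree. We name its $n$ nodes $1, \dots, n$ in infix order, so that the nodes of
any nonempty subtree form an interval. A node counts as one of its own
ancestors. Exactly one leaf lies between the nodes $i$ and $i+1$. The $i$-th
letter of the \emph{canopy} is $0$ if this leaf is a right child and $1$ if it
is a left child.

\subsection{Baxter permutations and pairs of twin binary trees}
A subword of a permutation is \emph{forbidden} if it has the form $b\,da\,c$
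or $c\,ad\,b$ with $a<b<c<d$, and its two middle letters are adjacent in the
permutation. We call these two letters its \emph{center}. A \emph{Baxter
permutation} has no forbidden subword. Reversing a word exchanges the two
forms, so it preserves Baxter permutations.

Two binary trees with $n$ nodes are \emph{twins} if their canopies differ in
every position. Let $\TBT_n$ be the set of ordered pairs of such twins, and
let $\TBT := \bigcup_{n \geq 0} \TBT_n$.

\section{The Baxter monoid}\label{sec:monoid}

\subsection{First and last letters}

\begin{definition}
For words $u$ and $v$ without repeated letters, write $u \sim v$ if, for every
interval $I$, the words $u_{|I}$ and $v_{|I}$ are both empty or have the same
first letter and the same last letter.
\end{definition}

For example, $2143 \sim 2413$. Singleton intervals show that equivalent words
have the same letters.

\begin{lemma}\label{lem:compat}
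The relation $\sim$ is preserved by restriction to an interval, by increasing
relabelling of the letters, and by concatenation of words on disjoint sets of
letters.
\end{lemma}

\begin{proof}
Two intervals meet in an interval or not at all. The letters that an
increasing relabelling sends into an interval are those lying in some
interval. Finally, the first letter of $(uv)_{|I}$ is that of $u_{|I}$, or
that of $v_{|I}$ if $u_{|I}$ is empty, and symmetrically for the last letter.
\end{proof}

\subsection{Connection with the Baxter congruence}
The \emph{Baxter congruence} $\eqB$ of~\cite{Gir11} is generated by
\[
  c\,u\,ad\,v\,b \eqB c\,u\,da\,v\,b \quad (a \leq b < c \leq d),
  \qquad
  b\,u\,da\,v\,c \eqB b\,u\,ad\,v\,c \quad (a < b \leq c < d),
\]
where $u$ and $v$ are words. Together, these relations allow the exchange of
two adjacent letters with values $a<d$ exactly when some letter of $[a+1,d]$
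lies to their left and some letter of $[a,d-1]$ lies to their right.

\begin{proposition}\label{prop:congruence}
For permutations $\sigma$ and $\nu$, one has $\sigma \eqB \nu$ if and only if
$\sigma \sim \nu$.
\end{proposition}

\begin{proof}
An allowed exchange changes $\sigma_{|I}$ only if $I$ contains both exchanged
letters. Then $I$ also contains a letter on each side of them, so the first
and last letters do not change.

Conversely, let $\sigma \sim \nu$ with $\sigma \neq \nu$. Some factor $xy$ of
$\sigma$ has its letters in the opposite order in $\nu$. Let $I$ be the
interval with endpoints $x$ and $y$. In $\nu_{|I}$, the letter $x$ is not
first and $y$ is not last, so the same holds in $\sigma_{|I}$. Hence
exchanging $x$ and $y$ in $\sigma$ is allowed. This preserves $\sim$ and
lowers the number of pairs of letters ordered differently in $\sigma$ and
$\nu$. We conclude by induction on that number.
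\end{proof}

\section{The insertion algorithm and selectors}\label{sec:insertion}

\subsection{Definition of the insertion algorithm}
In a labelled binary tree, the \emph{path} of a letter $a$ starts at the root,
turns left at labels $>a$ and right at labels $\leq a$, and ends at a leaf.
\emph{Leaf insertion} replaces this leaf by a node labelled $a$.
\emph{Root insertion} creates a new root labelled $a$ and splits the old tree
along the path. The nodes of the path with labels $\leq a$, each with its left
subtree, are chained in their original order to form the new left subtree. The
other nodes of the path, each with its right subtree, likewise form the new
right subtree.

Starting from two empty trees and reading a word $u$ from left to right, build
$T_L$ by leaf insertions and $T_R$ by root insertions. The pair
$\PS(u) := (T_L, T_R)$ is the \emph{$\PS$-symbol} of~\cite{Gir11}. Labels
weakly increase in infix order. For a permutation $\sigma$, node $i$ therefore
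has label $i$, and we regard $\PS(\sigma)$ as unlabelled. Neither insertion
creates an ancestor relation between two old nodes, so
\begin{equation}\label{eq:ancestors}
  \text{the proper ancestors of a letter in $T_L$ precede it in $\sigma$, and
  those in $T_R$ follow it.}
\end{equation}

\subsection{Selectors}

\begin{definition}
A \emph{selector} on $[n]$ is a map $f$ choosing an element $f(I) \in I$ in
each interval $I \subseteq [n]$, such that $f(K) = f(I)$ whenever $K$ is a
subinterval of $I$ containing $f(I)$. Two selectors $f$ and $g$ are
\emph{twins} if $f(I) \neq g(I)$ whenever $|I| \geq 2$.
\end{definition}

For example, if $\sigma \in \Perm_n$, the first and last letters
$\first_\sigma(I)$ and $\last_\sigma(I)$ of $\sigma_{|I}$ define twin
selectors. For a binary tree $T$ with $n$ nodes, let $f_T(I)$ be the lowest
common ancestor of the nodes of $I$.

\begin{lemma}\label{lem:trees}
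The map $f_T$ is a selector, and it determines $T$. Two trees are twins if and
only if their selectors are twins.
\end{lemma}

\begin{proof}
The node $f_T(I)$ lies in $I$, since otherwise the interval $I$ would lie in
just one of its two subtrees. It is thus the unique element of $I$ that is an
ancestor of all of $I$, and $f_T$ is a selector. A subtree with node set $I$
has root $f_T(I)$, so $f_T$ determines $T$ recursively.

The leaf between $i$ and $i+1$ is the right child of $i$ if
$f_T([i,i+1]) = i+1$, and the left child of $i+1$ otherwise. Hence two trees
are twins if and only if their selectors differ on all intervals of size two.
This suffices, because selectors that choose the same $x$ in a larger interval
also agree on a subinterval of size two containing $x$.
\end{proof}

\begin{proposition}\label{prop:fibers}
For $\sigma \in \Perm_n$, the two trees of $\PS(\sigma)$ have selectors
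$\first_\sigma$ and $\last_\sigma$. Consequently $\PS(\sigma) \in \TBT_n$, and
$\PS(\sigma) = \PS(\nu)$ if and only if $\sigma \sim \nu$.
\end{proposition}

\begin{proof}
By~\eqref{eq:ancestors}, the element of $I$ that is an ancestor of all of $I$
is the first letter of $\sigma_{|I}$ in the case of $T_L$, and the last one in
the case of $T_R$. Now apply Lemma~\ref{lem:trees}.
\end{proof}

\begin{corollary}\label{cor:words}
For arbitrary words, $u \eqB v$ if and only if $\PS(u) = \PS(v)$.
\end{corollary}

\begin{proof}
Both conditions force equal evaluations, so fix an evaluation. Insertion
treats a letter as larger than its earlier copies, so $\PS(u)$ is
$\PS(\std(u))$ labelled in infix order by the sorted letters of $u$. The
exchange rule breaks ties in the same way. Indeed, for adjacent letters with
values $a<d$, standardization puts strictly between them exactly the letters
of $[a+1,d]$ on their left and those of $[a,d-1]$ on their right. Adjacent
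equal letters become consecutive integers, which cannot be exchanged. Allowed
exchanges in $u$ and in $\std(u)$ thus correspond, and
Propositions~\ref{prop:congruence} and~\ref{prop:fibers} apply.
\end{proof}

\section{The Baxter permutation of a pair of twin binary trees}
\label{sec:baxter}

For $\sigma \in \Perm_n$, let $\sigma'$ be $\sigma$ with the letter $n$ erased.

\begin{lemma}\label{lem:max}
Let $\sigma = u\,n\,y\,v \in \Perm_n$, where $y$ is a letter, and suppose that
$n$ precedes $n-1$. Then $\sigma$ is a Baxter permutation if and only if
$\sigma'$ is one and $y$ exceeds every letter of $u$.
\end{lemma}

\begin{proof}
If a letter $b$ of $u$ exceeds $y$, then $b\;ny\;(n-1)$ is forbidden. So
suppose that $y$ exceeds every letter of $u$. Then $ny$ is not the center of a
forbidden subword. If $u$ ends with $x$, then $xn$ is such a center in
$\sigma$ exactly when $xy$ is one in $\sigma'$: both conditions say that
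$x<b<c$ for some $c$ in $u$ and $b$ in $v$, since $c<y$ is automatic. The
other adjacent pairs are common to $\sigma$ and $\sigma'$. They are centers in
both or in neither, as $n$ cannot be an outer letter of a forbidden subword.
\end{proof}

Say that $\sigma$ \emph{realizes} $(f,g)$ if $\first_\sigma = f$ and
$\last_\sigma = g$.

\begin{theorem}\label{thm:baxter}
Every pair $(f,g)$ of twin selectors on $[n]$ is realized by exactly one
Baxter permutation.
\end{theorem}

\begin{proof}
We use induction on $n$, the cases $n \leq 1$ being trivial. Exactly one of
$f$ and $g$ chooses $n$ in $[n-1,n]$. Reversal exchanges $\first$ and $\last$,
so we may assume that it is $f$. Let $m \leq n-1$ be least such that
$f([m,n]) = n$, and let $(f',g')$ be the restriction of $(f,g)$ to the
intervals of $[n-1]$. It is again a pair of twin selectors.

A selector that does not choose $n$ in $[i,n]$ makes the same choice in
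$[i,n-1]$. Hence, for $i<n$,
\[
  g([i,n]) = g'([i,n-1]),
  \qquad
  f([i,n]) =
  \begin{cases}
    n & \text{if } i \geq m,\\
    f'([i,n-1]) & \text{if } i < m.
  \end{cases}
\]
Thus $(f',g')$ and $m$ determine $(f,g)$. This applies in particular to
$(\first_\sigma, \last_\sigma)$ when $n$ precedes $n-1$ in $\sigma$, and then
$m-1$ is the largest letter before $n$ (taken to be $0$ if there is none).
Therefore
\begin{equation}\label{eq:realize}
  \sigma \text{ realizes } (f,g)
  \iff
  \sigma' \text{ realizes } (f',g')
  \text{ and the largest letter before $n$ is $m-1$.}
\end{equation}

By induction, a unique Baxter permutation $\tau$ realizes $(f',g')$.
By~\eqref{eq:realize} and Lemma~\ref{lem:max}, a Baxter permutation realizing
$(f,g)$ is $\tau$ with $n$ inserted so that all earlier letters are $<m$ and
the next letter is $\geq m$. There is only one such place:
\begin{center}
  \emph{insert $n$ immediately before the first letter of $\tau$ that is
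  $\geq m$.}
\end{center}
The permutation so obtained is Baxter by Lemma~\ref{lem:max}.
By~\eqref{eq:realize}, it remains to check that $m-1$ precedes $n$ when $m>1$.
The element $f([m-1,n])$ is not in $[m,n]$, for it would then equal
$f([m,n]) = n$, contrary to the choice of $m$. So it is $m-1$. Hence
$f'([m-1,n-1]) = m-1$, which means that $m-1$ precedes all larger letters in
$\tau$.
\end{proof}

For example, the selectors of $2413$ give $m=3$ and $\tau = 213$, and the rule
produces $2143$.

\begin{corollary}\label{cor:bijection}
Every $J \in \TBT$ is the $\PS$-symbol of exactly one Baxter permutation. In
particular, every $\eqB$-class of permutations contains exactly one Baxter
permutation.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:trees} and Proposition~\ref{prop:fibers}, the selectors of
$J$ are twins, and $\PS(\sigma) = J$ if and only if $\sigma$ realizes them.
Apply Theorem~\ref{thm:baxter}. The second statement follows from
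Corollary~\ref{cor:words}.
\end{proof}

\section{The Baxter Hopf algebra}\label{sec:hopf}

\subsection{The Hopf algebra $\FQSym$}
Fix any ground field. The graded connected Hopf algebra $\FQSym$~\cite{MR95}
has a basis $(\F_\sigma)$ indexed by permutations. For $\sigma \in \Perm_p$
and $\nu \in \Perm_q$, the product $\F_\sigma \cdot \F_\nu$ is the sum of the
$\F_\pi$ over the \emph{shifted shuffles} of $\sigma$ and $\nu$. These are the
$\pi \in \Perm_{p+q}$ with $\pi_{|[p]} = \sigma$ and
$\std(\pi_{|[p+1,p+q]}) = \nu$. The coproduct is
\[
  \Delta(\F_\pi) = \sum_{\pi = uv} \F_{\std(u)} \otimes \F_{\std(v)}.
\]

\subsection{The Hopf algebra $\Baxter$}

\begin{theorem}\label{thm:main}
The elements
\[
  \PP_J := \sum_{\PS(\sigma) = J} \F_\sigma, \qquad J \in \TBT,
\]
form a basis of a Hopf subalgebra $\Baxter$ of $\FQSym$. Its dimension in
degree $n$ is the number of Baxter permutations of size $n$.
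\end{theorem}

\begin{proof}
The $\PP_J$ have disjoint supports. By Corollary~\ref{cor:bijection}, each
support contains exactly one Baxter permutation. This gives linear
independence and the dimensions. By Proposition~\ref{prop:fibers}, the span of
the $\PP_J$ consists of the elements $x = \sum_\sigma x(\sigma) \F_\sigma$
whose coefficients are constant on $\sim$-classes. It contains the unit.

Let $x$ and $y$ be such elements, of degrees $p$ and $q$. The coefficient of
$\F_\pi$ in $x \cdot y$ is
\begin{equation}\label{eq:product}
  x\bigl(\pi_{|[p]}\bigr)\; y\bigl(\std(\pi_{|[p+1,p+q]})\bigr).
\end{equation}
By Lemma~\ref{lem:compat}, it depends only on the class of $\pi$. So the span
is closed under the product.

Let $z$ be such an element, of degree $n = p+q$, and let $\sigma \in \Perm_p$
and $\nu \in \Perm_q$. Write $\sigma^X$ for the increasing relabelling of
$\sigma$ by a set $X$ of size $p$. The coefficient of
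$\F_\sigma \otimes \F_\nu$ in $\Delta(z)$ is
\begin{equation}\label{eq:coproduct}
  \sum_{X \subseteq [n],\ |X| = p} z\bigl(\sigma^X\, \nu^{[n] \setminus X}\bigr).
\end{equation}
By Lemma~\ref{lem:compat}, each term depends only on the classes of $\sigma$
and $\nu$. So $\Delta(z)$ is a linear combination of the
$\PP_{J_0} \otimes \PP_{J_1}$.

The span is therefore a graded connected sub-bialgebra. The antipode is
computed recursively from the product and the coproduct, so it preserves the
span.
\end{proof}

For example, $\PP_{\PS(2143)} = \F_{2143} + \F_{2413}$. The coefficient of
$\PP_J$ in an element of $\Baxter$ can be read at the Baxter permutation of
$J$. This gives the formulas of~\cite{Gir11},
\[
  \PP_{J_0} \cdot \PP_{J_1} = \sum_{\pi} \PP_{\PS(\pi)},
  \qquad
  \Delta(\PP_J) = \sum_{(u,v)} \PP_{\PS(\std(u))} \otimes \PP_{\PS(\std(v))}.
\]
The first sum runs over the Baxter permutations $\pi$ that are shifted
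shuffles of permutations with $\PS$-symbols $J_0$ and $J_1$. The second runs
over the pairs $(u,v)$ such that $uv$ is a permutation with $\PS$-symbol $J$
and both $\std(u)$ and $\std(v)$ are Baxter permutations.

\begin{remark}
The same two coefficients give the bidendriform structure. The half-products
of $\FQSym$ split~\eqref{eq:product} according to whether the last letter of
$\pi$ is at most $p$, which depends only on the class of $\pi$. The
half-coproducts split~\eqref{eq:coproduct}, for $p,q>0$, according to whether
$n \in X$. So all four operations preserve the augmentation ideal of
$\Baxter$. Foissy~\cite{Foi07} proved that, in characteristic zero, a graded
connected bidendriform Hopf algebra with finite-dimensional components is
free, cofree and self-dual, and that its Lie algebra of primitive elements is
free. As in~\cite{Gir11}, these properties of $\Baxter$ follow from his
theorem.
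\end{remark}

\end{document}
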